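# Rankings That Survive Gaming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much any ranking can reveal about college quality once colleges act to improve their positions. Colleges choose whom to recruit, whom to admit and how many seats to offer. For a general random utility model, we determine the least error that any rule can achieve in any equilibrium of a large market, and we attain it with rules that no college can game. With additive log-concave tastes, a correct ranking exists if and only if the upper tail of tastes is thinner than exponential. None exists under logit preferences, and under normal tastes the optimal error falls only as $1/\log n$. Under a standard regularity condition, one simple ordinal ranking is optimal for all these distributions. We also answer the incentive question left open for desirable rankings. If a positive share of colleges is sincere, desirable rankings are correct in every equilibrium exactly when some ranking is correct in some equilibrium.

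## 1 Introduction

A published ranking changes the conduct of those it ranks. Colleges court the applicants who show interest in them, and residency programs read signals of interest before deciding whom to interview. The institutions being judged thus help to produce the data on which they are judged.

One response is to rank by students' own preferences. Avery, Glickman, Hoxby and Metrick (2013) estimate a logit model from the offers that students accept and decline. Aryal ⓡ Morrill ⓡ Troyan (2026), henceforth AMT, use the colleges that students prefer to their assignments. They prove that the resulting *desirable rankings* converge to the true order when tastes are uniformly distributed and the students' lists are taken as given. They conjecture that these rankings reward investment in quality over gaming, and they leave the conjecture open.

Both proposals raise a more basic question. Is there any ranking that remains correct when colleges respond to it? If there is none, what is the best one? In this paper we answer both questions, optimizing over all rules and all equilibria.

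In our model a college has a quality and also a *reach*, the share of students it is able to recruit. The ranker observes neither. A college learns how much each student within reach likes it, and then decides whom to invite, whom to admit and how many seats to offer. Students rank the colleges that invite them. The difficulty is that a well-known college can drop its lukewarm applicants and so resemble a better college that few students have heard of.

**Imitation.** Say that one college can imitate another if it can reproduce the other's applicant pool by dropping students. Theorem 1 shows that the least equilibrium error converges to the squared distance from quality to the functions that respect this order. The lower bound holds at every market size, even if the ranker sees cardinal utilities. It is attained in the limit, in dominant strategies, from ordinal lists. The theorem allows non-additive utility, geography, and students who consider only the colleges suited to their test scores.

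The imitation order comes from the theory of verifiable evidence (Green and Laffont, 1986; Hart, Kremer and Perry, 2017; Rappoport, 2025). The closest work is Gao (2022), who studies one sender who trims a large dataset of unknown size, with finitely many states and outcomes. The idea of imitating a better distribution, and the decisive role of the largest likelihood ratio, are hers. A ranker faces many senders whose evidence is ordinal, so that each is measured only against strategic rivals. Likelihood ratios may also be unbounded, and this is what can make a correct ranking possible.

**Ranking algorithm.** The rule in Theorem 1 uses knowledge of the model. When utility is quality plus a log-concave taste shock, a much simpler procedure suffices. Sort the positions that a college receives on the students' lists, and rank colleges by their $r$-th best position. We call this the *admirer ranking*. No college can raise its place in this ranking through selective recruiting, admissions or capacity, in a market of any size.

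**Convergence.** Let $\theta$ be quality, $b$ reach, and $\lambda$ the limiting hazard rate of the taste shock. Theorem 2 shows that no equilibrium score estimates quality better than the best estimate based on the index
$$z=\theta+\frac{\log b}{\lambda}.$$
The admirer ranking converges to the order of $z$ without knowing $\lambda$ or any other feature of the distributions. Theorem 3 gives the exact asymptotic error for normal tastes with variance $\sigma^2$. With $n$ colleges, and under the conditions stated below, the results are as follows.

| Tastes | $\lambda$ | Least equilibrium error | Desirable rankings |
|---|---|---|---|
| Uniform | $\infty$ | tends to $0$ | correct in every equilibrium |
| Normal | $\infty$ | $\sim\sigma^2\operatorname{Var}(\log b)/(2\log n)$ | correct in every equilibrium |
| Gumbel, logistic | finite | tends to $E\operatorname{Var}(\theta\mid z)>0$ | incorrect even without gaming |

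The index is an instance of muddled information in the sense of Frankel and Kartik (2019). Ma, Verchand, Berrett, Wang and Samworth (2024) find an inverse-logarithmic rate for the related statistical problem of estimating a normal mean from selectively missing data.

**Desirable rankings.** Theorem 4 settles AMT's incentive question in this model. Suppose that a positive share of colleges does not game. If $\lambda=\infty$, desirable rankings are correct in every equilibrium. If $\lambda<\infty$, no ranking is correct in any equilibrium. AMT's method therefore works on the largest possible class of log-concave tastes. Earlier results in which idiosyncratic tastes wash out of large markets, such as Lee (2017) and Che and Tercieux (2018), assume bounded shocks. Peng and Garg (2024) find a related contrast between light and long tails when colleges evaluate students noisily.

**Additional results.** AMT remark that their convergence theorem does not depend on the distribution of tastes. We show that a tail condition is needed: with Gumbel shocks, every ranking that satisfies their axiom of desire is incorrect, whatever the matching. We also show that when $\lambda<\infty$, every ranking that induces spending on quality induces spending on reach as well.

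## 2 Definitions

There are $m$ **students** and $n$ **colleges**. In asymptotic statements, $n\to\infty$ and $n\le m\le Kn$ for a constant $K$. Student $i$ has a vector of public characteristics $x_i$, drawn independently from a law $\chi$. College $c$ has a private **type** $t_c$, drawn independently from a law $P$ with full support on a compact metric space.

A type $t$ determines a **quality** $\theta(t)\in[0,1]$ and a function $g_t(x,u)\ge0$ with $\int g_t(x,u)\,du\le1$, both measurable in all arguments. Given characteristics and types, and independently across pairs, college $c$ **reaches** student $i$ and gives her utility $U_{ic}\in du$ with probability $g_{t_c}(x_i,u)\,du$. With the remaining probability it does not reach her. The **audience** of type $t$ is the measure
$$\nu_t=g_t(x,u)\,\chi(dx)\,du.$$
We assume that $\nu_t$ is continuous in $t$ in total variation.

The leading case is the **additive model**. There are no characteristics, and $t=(\theta,b)$. Quality $\theta$ is uniform on $[0,1]$. The **reach** $b$ is independent of $\theta$ and lies in $[a,1]$, where $a>0$. College $c$ reaches each student with probability $b_c$, and
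$$U_{ic}=\theta_c+\eta_{ic},$$
where the $\eta_{ic}$ are independent with a log-concave density $f$. Thus $g_t(u)=b f(u-\theta)$. After rescaling utility, AMT's model is the case in which $b\equiv1$ and $f$ is uniform.

Write $\bar F$ for the survival function of $f$ and $Q$ for the inverse of $\bar F$. The hazard rate $h=f/\bar F$ is nondecreasing. Let $\lambda\in(0,\infty]$ be its limit at the top of the support. Bounded and normal shocks have $\lambda=\infty$. Gumbel, logistic and exponential shocks have $\lambda<\infty$.

The game has three stages.

1. Each college observes the characteristics, its own type, the students it reaches, and their utilities for it. It **invites** a subset of these students. It also chooses a **policy** from a finite set, which may specify a capacity, admissions priorities and a message to the ranker.
2. Each student lists the colleges that invited her, in order of preference. Some fixed process turns the lists and policies into a matching.
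3. A **rule** gives each college a score $\rho(c)\in[0,1]$. It may use the characteristics, lists, policies and matching, and even the students' utilities for the colleges they list. It may be random.

Colleges maximize their expected scores, and equilibrium means Bayes–Nash equilibrium. When a rule produces an ordering, $\rho(c)$ is the **percentile** of $c$, the fraction of colleges ranked strictly below it. The error of a rule in an equilibrium is
$$\mathrm{MSE}=\frac1n\sum_c E\big(\rho(c)-\theta_c\big)^2 .$$
A sequence of rules is **correct** in a sequence of equilibria if $\mathrm{MSE}\to0$. For percentiles, this is equivalent to the notion of convergence in AMT's Theorem 2.

A rule is **gaming-proof** if, for every realization and whatever the other colleges do, a college's score does not depend on its policy and is maximized by inviting everyone it reaches. We evaluate such rules in the dominant-strategy equilibrium in which every college does so.

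## 3 Imitation

**Definition 1.** Type $t$ **can imitate** type $t'$ if $\nu_t\ge\nu_{t'}$. A Borel function $\phi$ from types to $[0,1]$ is **monotone** if $\phi(t)\ge\phi(t')$ whenever $t$ can imitate $t'$.

In words, $t$ has at least as many potential applicants as $t'$ of every kind and at every level of enthusiasm. If it keeps each student with probability $g_{t'}/g_t$, its pool has exactly the distribution of the pool of $t'$.

Let $\phi^*$ be the monotone function closest to $\theta$ in $L^2(P)$. We call
$$G=E\big(\phi^*(t)-\theta(t)\big)^2$$
the **Goodhart gap**.

**Theorem 1 (The Goodhart Gap).**

*(i) For every $n$ and $m$, every equilibrium of every rule satisfies*
$$\mathrm{MSE}\ \ge\ G+\frac1n\sum_cE\big(\rho(c)-\phi^*(t_c)\big)^2 .$$

*(ii) There is a sequence of gaming-proof rules, using only characteristics and lists, for which $\mathrm{MSE}\to G$.*

The second term in (i) makes the optimum essentially unique: the scores of any asymptotically optimal rule converge to $\phi^*$.

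**Corollary 1.** *A correct sequence of rules exists if and only if, within some set of types of probability one, no type can imitate a type of higher quality.*

The proofs are in the appendix. Part (i) holds because a college can secure the expected score of any type it can imitate. For part (ii), a college's position on a long list reveals the student's utility for it, up to a transformation common to all colleges. The rule can therefore check which audiences a college has shown that it contains. Further invitations can only help with such a check, so every college invites everyone, and this keeps the common scale accurate.

The gap is caused by incentives. If colleges could be compelled to invite everyone, the lists would reveal each audience in the limit, and in the additive model the audience determines $\theta$.

## 4 Computing an Optimal Ranking

The following procedure needs only the lists and an integer $r$. It is a form of the $q$-approval procedure of Brams and Kilgour (2001), applied to incomplete lists.

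### The Admirer Ranking

- For each college $c$, let $k_c$ be the smallest $k$ such that at least $r$ students list $c$ among their first $k$ colleges. Set $k_c=\infty$ if fewer than $r$ students list $c$.
- Rank $c$ above $d$ if $k_c<k_d$, and tie them if $k_c=k_d$.

**Example 1.** Let $r=2$, and suppose that the lists are as follows.

| $i_1$ | $i_2$ | $i_3$ | $i_4$ |
|---|---|---|---|
| $A$ | $B$ | $A$ | $C$ |
| $B$ | $A$ | $B$ | $B$ |
| $C$ | | $C$ | |

Then $k_A=1$, $k_B=2$ and $k_C=3$. If $C$ declines to invite $i_1$ and $i_3$, it wins every comparison in which it appears. The admirer ranking gives it nothing for this, since $k_C$ becomes infinite.

**Proposition 1.** *The admirer ranking is gaming-proof. Moreover, a college's percentile cannot fall when a student moves it up her list.*

*Proof.* Policies do not affect the lists. Adding $c$ to a list, or moving it up, weakly lowers $k_c$ and weakly raises $k_d$ for every other college $d$. ∎

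## 5 Convergence

From here on we work in the additive model.

### 5.1 The Admirer Ranking Is Optimal

Let $z=\theta+(\log b)/\lambda$, so that $z=\theta$ when $\lambda=\infty$. Let $\Gamma$ be the distribution function of $z$.

**Lemma 1.** *Suppose $\lambda<\infty$. Then $f(u-\delta)\le e^{\lambda\delta}f(u)$ for all $\delta\ge0$. Hence $(\theta,b)$ can imitate $(\theta',b')$ whenever $\theta\le\theta'$ and $z\ge z'$.*

*Proof.* A finite $\lambda$ forces the support to be unbounded above. The slope of the convex function $-\log f$ increases to a limit. That limit is $\lambda$, because $1/h(u)=\int_0^\infty f(u+y)/f(u)\,dy$. This gives the first claim. The second follows from $b'f(u-\theta')\le b'e^{\lambda(\theta'-\theta)}f(u-\theta)\le bf(u-\theta)$. ∎

So among colleges with the same index, the worse ones can imitate the better ones.

Call the model **regular** if $E[\theta\mid z]$ is nondecreasing in $z$. This holds if $\lambda=\infty$. It also holds if $\log b$ has a log-concave density, since $z$ then has monotone likelihood ratios in $\theta$. We choose $r$ so that
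$$r/m\to0\qquad\text{and}\qquad r\ge m(\log n)^5/n. \tag{1}$$
For example, $r=\lceil m/\sqrt n\rceil$ will do.

**Theorem 2 (Optimal Rankings).**

*(i) For every $n$ and $m$, every equilibrium of every rule has $\mathrm{MSE}\ge E\operatorname{Var}(\theta\mid z)$.*

*(ii) Under the admirer ranking with $r$ satisfying (1), $\max_c|\rho(c)-\Gamma(z_c)|\to0$ in probability.*

*(iii) If the model is regular, then $G=E\operatorname{Var}(\theta\mid z)$ and $\phi^*=E[\theta\mid z]$. The admirer ranking attains this error in the limit once its percentiles are relabeled by a nondecreasing function.*

The relabeling depends on the model, but the order does not. When $\lambda=\infty$, no relabeling is needed and the admirer ranking is correct. When $\lambda<\infty$ and reach has a density, no rule is correct.

Part (i) does not require colleges to observe tastes exactly. Suppose that $\eta$ is the sum of a log-concave part that the college sees and an independent part that it does not see. The same proof then applies with the value of $\lambda$ for the observed part.

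Imitation also limits the incentives that a ranking can provide.

**Corollary 2.** *Let $\lambda<\infty$. Suppose that before the game a college privately chooses $(\theta,b)\in[0,1]\times[a,1]$ at cost $\kappa(\theta)+\kappa_0b$, where $\kappa$ is differentiable. Under every rule, every optimal choice with $\theta>0$ and $b<1$ satisfies*
$$\kappa_0b\ \ge\ \kappa'(\theta)/\lambda .$$

*Proof.* For small $\delta>0$, the choice $(\theta-\delta,be^{\lambda\delta})$ is feasible and can imitate $(\theta,b)$. It therefore cannot be cheaper. Let $\delta\to0$. ∎

The left side is spending on reach. When $\lambda=\infty$, by contrast, a college's expected percentile under the admirer ranking converges to its quality, whatever its reach.

### 5.2 Normal Tastes

Normal tastes permit a correct ranking, but only barely.

**Theorem 3 (Normal Tastes).** *Let $\eta\sim N(0,\sigma^2)$ and $\operatorname{Var}(\log b)>0$. The infimum of $\mathrm{MSE}$ over all rules and equilibria is*
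$$(1+o(1))\,\frac{\sigma^2\operatorname{Var}(\log b)}{2\log n}.$$
*The admirer ranking with $r=\lceil m(\log n)^5/n\rceil$ attains it.*

### Overview of the proofs

For the lower bounds, fix the index $z$. By Lemma 1, a college's expected score is nonincreasing in its quality among colleges with that index. Any variation in scores within the group therefore adds to the error. With normal tastes, imitation fails only for shocks so large that they are unlikely to appear among $m$ students. The market then behaves as if $\lambda$ were $\sqrt{2\log n}/\sigma$.

For the upper bounds, the $r$-th largest utility among the students that $c$ reaches is close to $\theta_c+Q(r/(mb_c))$. Up to a common constant, this is close to $z_c$. Positions on different lists concentrate around one decreasing function of utility, so the order of the $k_c$ follows the order of these utilities.

## 6 Application: Desirable Rankings

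We recall AMT's definitions, with all preferences read from the submitted lists. A **shadow matching** $\mu^*$ is a Pareto efficient matching that every student weakly prefers to the actual one. A student **desires** the colleges she lists above her shadow match. Write $c\triangleright d$ if $c$ is ranked strictly above $d$, and $c\trianglerighteq d$ if it is ranked weakly above. We use two properties of a desirable ranking.

- **(D1)** If student $i$ desires $c$, then $c\triangleright\mu^*(i)$.
- **(D2)** A college that nobody desires is in the bottom tier.

The first is AMT's axiom of desire. The second follows from their justification axiom.

Each college chooses a capacity between one and a cap, and the caps sum to at most $m$. We treat being unmatched as an extra college $\emptyset$. It has $m$ seats and quality zero, every student ranks it last, and it is not counted in percentiles.

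In this section each college is **sincere** with probability $\pi\in(0,1)$, independently and privately. A sincere college invites everyone it reaches and follows some fixed admissions strategy. The constant $\pi$ may be arbitrarily small. Actions are finite and private information is independent, so every rule has an equilibrium (Milgrom and Weber, 1985).

**Theorem 4 (Desirable Rankings Work Whenever Any Ranking Does).** *Suppose that reach has a density. The following are equivalent.*

*(a) $\lambda=\infty$.*

*(b) Some sequence of rules is correct in some sequence of equilibria.*

*(c) Desirable rankings are correct in every sequence of equilibria, for every admissions process and every selection of shadow matchings.*

The main step is a guarantee for sincere colleges that assumes nothing about the behavior of the others.

**Proposition 2.** *Let $\lambda=\infty$ and fix $\epsilon,w>0$. There is $\beta>0$ such that, with probability tending to one, the following holds simultaneously for all lists, capacities and shadow matchings. Suppose that*

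*(∗) all but $\beta n$ students list, above their shadow match, every sincere college that reaches them, that they prefer to that match, and whose quality exceeds that of the match by at most $w$.*

*Then, under every ranking satisfying (D1) and (D2), all but $\epsilon n$ sincere colleges have $\rho(c)\ge\theta_c-\epsilon$.*

Condition (∗) allows the other colleges to collude, to recruit beyond their reach, and to pressure a small share of students into lying. It also allows students to skip colleges far above their shadow match.

In equilibrium, a strategic college does at least as well as it would by acting sincerely. So almost every college expects a percentile at least as high as its quality, up to a vanishing error. Percentiles cannot all be inflated at once, and this forces them to be correct.

On the other side of the threshold, desirable rankings fail even in AMT's own setting.

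**Proposition 3.** *Let $\lambda<\infty$ and $b\equiv1$, and let every college invite every student. There is a constant $c_0>0$ such that, for all large $n$, every selection of a matching and of a ranking that satisfies the axiom of desire has $\mathrm{MSE}\ge c_0$. This holds even if the selection is made with knowledge of the qualities.*

The reason is that a fixed fraction of the best colleges have no student who prefers them to all of the worst ones.

## 7 Alternative Rankings

### 7.1 Revealed Preference Rankings

Read an invitation as an offer of admission, and reach as the chance that a student meets a college's standard. Revealed preference rankings then use the first entry of each list together with the set of other entries, so they are rules in our sense. Avery et al. (2013) argue that their ranking resists strategic admissions policies. Their logit model has $\lambda<\infty$. By Theorem 2, once colleges can screen on a student's interest and reach is dispersed and unobserved, no ranking built from these data is correct in equilibrium. This holds for twenty colleges as well as for thousands.

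### 7.2 Borda Rankings

AMT's version of the Borda count gives a college one point for each listing, and one more for each college listed below it. This count is gaming-proof, because an extra listing weakly increases the college's lead over every rival. By the law of large numbers, however, it orders colleges in the limit by $b\cdot\Pr(\theta+\eta>\theta'+\eta'\mid\theta)$, where $(\theta',\eta')$ is an independent copy of $(\theta,\eta)$. It thus confuses reach with quality even when $\lambda=\infty$, where a correct ranking is available.

## 8 Conclusion

We have determined how accurate a ranking can be when colleges choose which students get to rank them. In the additive model the answer depends on the upper tail of tastes. With a thin tail, the enthusiasm of a college's strongest admirers certifies its quality, and both the admirer ranking and desirable rankings recover the true order. With an exponential tail, reach substitutes for quality under every rule.

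The analysis has limits. The lower bounds in Theorems 1 and 2 hold at every market size, but the upper bounds are asymptotic in the number of colleges. Apart from Proposition 2, we assume that students list every college that invites them. We also assume that tastes are independent across colleges given public characteristics. The optimal ranking remains unknown when students choose short application portfolios strategically, or when their tastes are correlated in unobserved ways.

## References

Aryal, G. ⓡ T. Morrill ⓡ P. Troyan (2026). Desirable rankings. arXiv:2205.11684, version of March 2026.

Avery, C., M. Glickman, C. Hoxby and A. Metrick (2013). A revealed preference ranking of U.S. colleges and universities. *Quarterly Journal of Economics* 128.

Brams, S. and D. M. Kilgour (2001). Fallback bargaining. *Group Decision and Negotiation* 10.

Che, Y.-K. and O. Tercieux (2018). Payoff equivalence of efficient mechanisms in large matching markets. *Theoretical Economics* 13.

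Frankel, A. and N. Kartik (2019). Muddled information. *Journal of Political Economy* 127.

Gao, Y. (2022). Inference from selectively disclosed data. arXiv:2204.07191.

Green, J. and J.-J. Laffont (1986). Partially verifiable information and mechanism design. *Review of Economic Studies* 53.

Hart, S., I. Kremer and M. Perry (2017). Evidence games: Truth and commitment. *American Economic Review* 107.

Lee, S. (2017). Incentive compatibility of large centralized matching markets. *Review of Economic Studies* 84.

Ma, T., K. Verchand, T. Berrett, T. Wang and R. Samworth (2024). Estimation beyond missing (completely) at random. arXiv:2410.10704.

Milgrom, P. and R. Weber (1985). Distributional strategies for games with incomplete information. *Mathematics of Operations Research* 10.

Peng, K. and N. Garg (2024). Wisdom and foolishness of noisy matching markets. arXiv:2402.16771.

Rappoport, D. (2025). Evidence and skepticism in verifiable disclosure games. *Theoretical Economics* 20.

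## A Proofs

### A.1 Proofs for Section 3

**Proof of Theorem 1.** The monotone functions form a convex subset of $L^2(P)$. This subset is closed, because the upper limit of a sequence of monotone functions is monotone. So $\phi^*$ exists and is unique up to null sets, and every monotone $\phi$ satisfies
$$E(\phi-\theta)^2\ge G+E(\phi-\phi^*)^2. \tag{2}$$

*Part (i).* Fix a college $c$ and the strategies of the others. The *record* of $c$ states which students it reaches and their utilities for it. Given the characteristics, the other colleges' information and actions are independent of $c$'s type and record. So $c$'s expected score from a given invitation set and policy depends only on the characteristics and on the utilities of the invited students.

Let $v$ be the maximum of this expected score over feasible actions, viewed as a function of the characteristics and the record. Erasing students from the record only removes feasible actions, so it cannot raise $v$. Define
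$$V_c(t)=E[v\mid t_c=t].$$
This is continuous in $t$, because $\nu_t$ is continuous in total variation.

Suppose that $t$ can imitate $t'$. Take a record of type $t$, and keep each student independently with probability $g_{t'}(x_i,U_{ic})/g_t(x_i,U_{ic})$. The result is distributed as a record of type $t'$. Hence $V_c(t)\ge V_c(t')$, and $V_c$ is monotone.

In equilibrium, $V_c(t_c)=E[\rho(c)\mid t_c]$ almost surely. Apply (2) to $V_c$ and add $E(\rho(c)-V_c(t_c))^2$ to both sides. This gives
$$E(\rho(c)-\theta_c)^2\ge G+E(\rho(c)-\phi^*(t_c))^2 .$$
Now average over $c$.

*Part (ii).* We first pass from utilities to positions. Let $\bar\nu=E\nu_t$, with density $\bar g$, and let $S(x,u)=\int_u^\infty\bar g(x,y)\,dy$. If $\bar\nu(A)=0$, then $\nu_t(A)=0$ for almost every $t$. By continuity and full support, this holds for every $t$. So every $\nu_t$ is absolutely continuous with respect to $\bar\nu$.

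Let $\tilde\nu_t$ be the image of $\nu_t$ under $(x,u)\mapsto(x,S(x,u))$. For each $x$, the level sets of $S(x,\cdot)$ are intervals on which $\bar g(x,\cdot)$ integrates to zero, and only countably many contain more than one point. It follows that the last coordinate has no atoms under $\tilde\nu_t$. It also follows that $u=\inf\{y:S(x,y)\le S(x,u)\}$ for $\bar\nu$-almost every $(x,u)$, so the map can be inverted almost everywhere.

Thus $t$ can imitate $t'$ if and only if $\tilde\nu_t\ge\tilde\nu_{t'}$. Equivalently,
$$\Delta(t',t):=\sup_B\big(\tilde\nu_{t'}(B)-\tilde\nu_t(B)\big)\le0,$$
where $B$ ranges over products of intervals. The function $\Delta$ is continuous.

Let $j_{ic}$ be the position of $c$ on the list of $i$. Define
$$\hat\nu_c(B)=\frac1m\,\big|\{i:\ i\text{ lists }c\text{ and }(x_i,j_{ic}/n)\in B\}\big|.$$
Suppose that all colleges invite everyone they reach. Given $x_i$, $t_c$ and $U_{ic}$, the variable $j_{ic}-1$ is binomial with parameters $n-1$ and $S(x_i,U_{ic})$. Hence, for each $\epsilon>0$, the fraction of students who list $c$ with $|j_{ic}/n-S(x_i,U_{ic})|>\epsilon$ tends to zero in probability. Combine this with the Glivenko–Cantelli theorem for products of intervals and the absence of atoms in the last coordinate. Conditionally on $t_c$, we obtain
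$$\sup_B|\hat\nu_c(B)-\tilde\nu_{t_c}(B)|\to0\quad\text{in probability}. \tag{3}$$

We now define the rule. Fix an integer $J$ and $\epsilon>0$. For $j=1,\dots,J$, choose a compact set $T_j\subseteq\{\phi^*\ge j/J\}$ that omits at most $J^{-2}$ of that set's probability. College $c$ *passes test $j$* if some $t'\in T_j$ satisfies $\hat\nu_c(B)\ge\tilde\nu_{t'}(B)-\epsilon$ for every $B$. Its score is the fraction of tests that it passes. Policies play no role, and further invitations only increase $\hat\nu_c$. So the rule is gaming-proof.

By (3), a college with $t_c\in T_j$ passes test $j$ with probability tending to one. If $\phi^*(t_c)<j/J$, then $t_c$ can imitate no type in $T_j$. In that case $\Delta(\cdot,t_c)$ is bounded away from zero on the compact set $T_j$. Once $2\epsilon$ is below this bound, the college fails test $j$ with probability tending to one.

Let $n\to\infty$ and then $\epsilon\to0$. Outside a set of types of probability at most $1/J$, the score converges to $\lfloor J\phi^*(t_c)\rfloor/J$. Letting $J\to\infty$ and taking a diagonal sequence gives $\mathrm{MSE}\to G$. ∎

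**Proof of Corollary 1.** By Theorem 1, a correct sequence exists if and only if $G=0$. If $G=0$, take the set $\{\phi^*=\theta\}$.

Conversely, let $T_0$ be a set as in the statement. Choose compact sets $T_j\subseteq T_0\cap\{\theta\ge j/J\}$, each omitting at most $J^{-2}$ of that set's probability. Let $\phi(t)$ be the fraction of indices $j$ for which $t$ can imitate some type in $T_j$. Each of these conditions defines a closed set, so $\phi$ is Borel, and it is monotone by transitivity. It equals $\lfloor J\theta\rfloor/J$ outside a set of probability at most $1/J$. Hence $G=0$. ∎

### A.2 Proofs for Section 5

We begin with one lemma for the lower bounds and one for the upper bounds.

**Lemma 2.** *Let $\ell>0$ and $y=\theta+(\log b)/\ell$. Suppose that $V_c(\theta,b)\ge V_c(\theta',b')-\epsilon$ for some $\epsilon\ge0$ whenever $\theta<\theta'$ and the two types have the same value of $y$. Then, in equilibrium,*
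$$E(\rho(c)-\theta_c)^2\ge E\operatorname{Var}(\theta\mid y)-\epsilon .$$
*Moreover, $E\operatorname{Var}(\theta\mid y)\ge\big(1-\log(1/a)/\ell\big)\operatorname{Var}(\log b)/\ell^2$.*

*Proof.* Draw two types independently given $y$, with values $V$ and $V'$. Then
$$2\operatorname{Cov}(V_c,\theta\mid y)=E[(V-V')(\theta-\theta')\mid y]\le\epsilon .$$
By Jensen's inequality,
$$E(\rho(c)-\theta_c)^2\ge E(V_c-\theta)^2\ge E\operatorname{Var}(V_c-\theta\mid y)\ge E\operatorname{Var}(\theta\mid y)-\epsilon .$$

For the second claim, let $y\in[0,\,1-\log(1/a)/\ell]$. Every $b\in[a,1]$ is compatible with such a $y$, and $\theta$ is uniform. So $y$ has density one there, and the conditional law of $b$ is its prior. On this interval, therefore, $\operatorname{Var}(\theta\mid y)=\operatorname{Var}(\log b)/\ell^2$. ∎

Let $p=r/m$ and $u_c=\theta_c+Q(p/b_c)$. Let $\Gamma_n$ be the distribution function of $u_c$. It is 1-Lipschitz, because $\theta$ is uniform and independent of $b$.

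**Lemma 3.** *Let $r$ satisfy (1). Under the admirer ranking, with probability $1-O(1/n)$,*
$$\max_c|\rho(c)-\Gamma_n(u_c)|=O(1/\log n).$$
*The same holds when the type of one college is fixed at any point of $[0,1]\times[a,1]$.*

*Proof.* Let $S(u)=E[b\bar F(u-\theta)]$. This is a multiple of the survival function of $\theta+\eta$. Both $\eta$ and $\theta+\eta$ have log-concave densities that are positive at $Q(1/2)$. So there is $h_0>0$ that bounds both hazard rates from below from $Q(1/2)$ onward. Put $\xi=1/\log n$ and $\gamma=\xi/h_0$. For $u\ge Q(1/2)$,
$$\bar F(u+\gamma)\le e^{-\xi}\bar F(u),\qquad S(u+\gamma)\le e^{-\xi}S(u). \tag{4}$$
Since $u_c\ge u$ implies $b_c\bar F(u-\theta_c)\ge p$, we also have
$$S(u)\ge p\,(1-\Gamma_n(u)). \tag{5}$$

Let $M_c(u)$ be the number of students reached by $c$ with $U_{ic}>u$. Let $N_i(u)$ be the number of colleges that reach $i$ with $U_{ic}>u$. Call $v$ a *grid point* if it is a multiple of $\gamma$ in $[Q(p/a),\,Q(p)+1+2\gamma]$. This interval has bounded length by (4), so there are $O(\log n)$ grid points. For large $n$ we have $Q(p/a)-\gamma\ge Q(1/2)$, and the following three events hold with probability $1-O(1/n)$.

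*(A) For every $c$, $M_c(u_c-\gamma)\ge r>M_c(u_c+\gamma)$.* Given $t_c$, these counts are binomial. By (4), their means are at least $e^\xi r$ and at most $e^{-\xi}r$, respectively. Since $\xi^2r\ge(\log n)^3$, Chernoff's bound and a union bound apply.

*(B) For every grid point $v$ with $nS(v)\ge(\log n)^4$, $\max_iN_i(v+\gamma)\le\min_iN_i(v)$.* The count $N_i(v)$ is binomial with mean $nS(v)$. By (4), $N_i(v+\gamma)$ is binomial with mean at most $e^{-\xi}nS(v)$. Each falls on the wrong side of $e^{-\xi/2}nS(v)$ with probability $\exp(-\Omega(\log^2n))$. Take a union bound over students and grid points.

*(C) The empirical distribution function of the $u_c$ is uniformly within $\xi$ of $\Gamma_n$.* This is the Dvoretzky–Kiefer–Wolfowitz inequality.

Fixing one college's type changes each $N_i$ by at most one and the empirical distribution function by at most $1/n$. This does not affect these estimates.

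**Claim.** *On these events, if $u_c\ge u_d+4\gamma$ and $\Gamma_n(u_d+2\gamma)\le1-\xi$, then $k_c<k_d$.*

Choose a grid point $v\in[u_d+\gamma,u_d+2\gamma]$. By (5) and (1), $nS(v)\ge np\xi\ge(\log n)^4$.

By (A), at least $r$ students reached by $c$ have $U_{ic}>u_c-\gamma\ge v+\gamma$. Each of them lists $c$ at a position no greater than $N_i(v+\gamma)$. So $k_c\le\max_iN_i(v+\gamma)$.

Also by (A), fewer than $r$ students reached by $d$ have $U_{id}>v$. Every other student who lists $d$ puts it at a position greater than $N_i(v)$. So $k_d>\min_iN_i(v)$. The claim now follows from (B).

By the claim, $c$ is ranked above every $d$ with $u_d\le u_c-4\gamma$, except possibly those with $\Gamma_n(u_d)>1-\xi-2\gamma$. By (C) and the Lipschitz property, $\rho(c)\ge\Gamma_n(u_c)-O(\xi)$.

If $\Gamma_n(u_c+2\gamma)\le1-\xi$, then $c$ is ranked below every $d$ with $u_d\ge u_c+4\gamma$. So $\rho(c)\le\Gamma_n(u_c)+O(\xi)$. Otherwise $\Gamma_n(u_c)\ge1-O(\xi)$, and the same bound is trivial. ∎

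**Proof of Theorem 2.** Part (i) is trivial if $\lambda=\infty$. Otherwise, Lemma 1 and the monotonicity of $V_c$ allow us to apply Lemma 2 with $\ell=\lambda$ and $\epsilon=0$.

For (ii), write $u_c=Q(p)+\theta_c+\omega_n(b_c)$, where
$$\omega_n(b)=Q(p/b)-Q(p)=-\int_p^{p/b}\frac{dy}{y\,h(Q(y))}. \tag{6}$$
As $p\to0$, $\omega_n(b)\to(\log b)/\lambda$ uniformly on $[a,1]$. Since $\theta$ is uniform, $\Gamma_n(u_c)\to\Gamma(z_c)$ uniformly in $t_c$. Now apply Lemma 3. Its last sentence gives the statement that follows Corollary 2.

For (iii), write $E[\theta\mid z]=\psi(\Gamma(z))$ with $\psi$ nondecreasing. Scoring $c$ by $\psi(\rho(c))$ is still gaming-proof. The variable $\Gamma(z)$ is uniform and $\psi$ is continuous almost everywhere. So, by (ii), the scores converge in probability to $E[\theta\mid z]$, and $\mathrm{MSE}\to E\operatorname{Var}(\theta\mid z)$. Theorem 1(i) gives $G\le E\operatorname{Var}(\theta\mid z)$. Theorem 1(ii) and part (i) give the reverse inequality. The second term in Theorem 1(i) then shows that $\phi^*=E[\theta\mid z]$. ∎

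**Proof of Theorem 3.** Let $\lambda_n=\sqrt{2\log n}/\sigma$. The asserted value is $(1+o(1))\operatorname{Var}(\log b)/\lambda_n^2$.

*Lower bound.* Put $y_n=\sigma\sqrt{2\log(m\log^2n)}$, so that $m\bar F(y_n)\le1/\log^2n$. Put $\ell=(y_n+1)/\sigma^2$, so that $\ell\sim\lambda_n$. Take two types with $\theta<\theta'$ and the same value of $\theta+(\log b)/\ell$. For $u\le\theta'+y_n$,
$$\log\frac{f(u-\theta')}{f(u-\theta)}=\frac{(\theta'-\theta)(2u-\theta-\theta')}{2\sigma^2}\le\ell(\theta'-\theta)=\log\frac b{b'} .$$
So, by erasing students, type $(\theta,b)$ can reproduce the law of a record of type $(\theta',b')$ from which all shocks above $y_n$ have been removed. Such a removal changes the record with probability at most $1/\log^2n$. Hence $V_c(\theta,b)\ge V_c(\theta',b')-1/\log^2n$. Lemma 2 gives
$$\mathrm{MSE}\ge(1-o(1))\operatorname{Var}(\log b)/\lambda_n^2 .$$

*Upper bound.* Here $p=n^{-1+o(1)}$, so $h(Q(y))\sim\lambda_n$ uniformly for $y\in[p,p/a]$. By (6), $\omega_n(b)=(\log b+o(1))/\lambda_n$ uniformly. Let $W=\max|\omega_n|=O(1/\lambda_n)$.

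If $\theta_c\in[W,1-W]$, then $\Gamma_n(u_c)-\theta_c=\omega_n(b_c)-E\omega_n(b)$. For every other $\theta_c$, we have $|\Gamma_n(u_c)-\theta_c|\le W$. Therefore
$$E(\Gamma_n(u_c)-\theta_c)^2=\operatorname{Var}\omega_n(b)+O(W^3)=(1+o(1))\operatorname{Var}(\log b)/\lambda_n^2 .$$
By Lemma 3, the $L^2$ distance between $\rho(c)$ and $\Gamma_n(u_c)$ is $O(1/\log n)=o(1/\lambda_n)$. The triangle inequality completes the proof. ∎

### A.3 Proofs for Section 6

We prove the two propositions first.

**Proof of Proposition 2.** Choose $\delta=1/J$, with $J$ an integer and $4\delta\le\min\{\epsilon,w,1\}$. Put $\beta=\pi\delta^2/30$ and $s=\lceil2\beta n\rceil$. Let band $j$ consist of the colleges with quality in $[(j-1)\delta,j\delta)$.

Put $\tau=Q(1/n)-\delta/2$. Then
$$n\bar F(\tau)\to\infty\qquad\text{and}\qquad n\bar F(\tau+\delta)\to0 .$$
This is immediate if the support of $f$ is bounded above. Otherwise it follows from $h\to\infty$.

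The following events have probability tending to one. None of them depends on anyone's behavior.

1. Each band has at least $(\delta-\beta)n$ colleges, of which at least $5s$ are sincere. This is the law of large numbers.
2. Fewer than $\beta n$ students have a shock above $\tau+\delta$ for some college. The expected number of such students is at most $mn\bar F(\tau+\delta)=o(n)$.
3. Among any $s$ students and any $s$ colleges, some college $c$ reaches some student $i$ with $\eta_{ic}>\tau$. The failure probability is at most $2^{m+n}\exp(-a\bar F(\tau)s^2)$, which tends to zero.

Assume these events, and fix lists, capacities, a shadow matching and a ranking as in the statement. Call a student *exceptional* if she has a shock above $\tau+\delta$ or is an exception in (∗). There are fewer than $s$ such students.

Break ties in the ranking arbitrarily, for the purpose of counting only. Let $\underline c_j$ be the $s$-th lowest sincere college in band $j$. Let $\bar c_j$ be the $4s$-th highest college in band $j$. By event 1, $\bar c_j\trianglerighteq\underline c_j$. Call band $j$ *occupied* if at least $2s$ of its $4s$ highest colleges have a student under $\mu^*$.

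*Step 1: if band $j$ is occupied, then $\underline c_k\triangleright\bar c_j$ for $k\in\{j+2,j+3\}$ with $k\le J$.*

Choose one student from each of $2s$ such colleges. At least $s$ of these students are not exceptional. By event 3, one of them, $i$, is reached by a college $c$ among the $s$ lowest sincere colleges in band $k$, with $\eta_{ic}>\tau$. Then
$$U_{ic}>(j+1)\delta+\tau>U_{i\mu^*(i)},$$
and the two qualities differ by at most $4\delta\le w$. By (∗), $i$ desires $c$. By (D1),
$$\underline c_k\trianglerighteq c\triangleright\mu^*(i)\trianglerighteq\bar c_j .$$

*Step 2: every band is occupied.*

This is clear if fewer than $2s$ colleges are empty under $\mu^*$. Otherwise at least $2s$ students are unmatched, and at least $s$ of them are not exceptional. For $j=1,2$, event 3 and (∗) show that one of these students desires one of the $s$ lowest sincere colleges in band $j$. So $\underline c_j\triangleright\emptyset$ for $j=1,2$.

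By Pareto efficiency, nobody desires an empty college. By (D2), empty colleges are therefore in the bottom tier. So whenever $\underline c_j\triangleright\emptyset$, the $4s$ highest colleges of band $j$ are nonempty, and the band is occupied. If $j+2\le J$, Step 1 then gives $\underline c_{j+2}\triangleright\bar c_j\triangleright\emptyset$. Induction covers every band.

*Step 3: conclusion.*

Every integer greater than one is a sum of twos and threes. Chaining Step 1 with $\bar c_j\trianglerighteq\underline c_j$ gives $\underline c_k\triangleright\bar c_j$ whenever $k\ge j+2$.

Let $c$ be a sincere college in band $k$ with $c\trianglerighteq\underline c_k$. It is ranked strictly above all but $4s$ colleges in each of the bands $1,\dots,k-2$. For large $n$,
$$\rho(c)\ge(k-2)\delta-J(\beta+4s/n)\ge\theta_c-3\delta\ge\theta_c-\epsilon .$$
At most $sJ\le\epsilon n$ sincere colleges are left out. ∎

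**Proof of Proposition 3.** Let $H$ be the set of colleges with quality at least $2/3$, and $L$ the set with quality at most $1/3$. Condition on the qualities, and assume that $|H|,|L|\ge n/4$. This event has probability tending to one.

Consider a college $c\notin L$ whose quality is at least that of every member of $L$, and let $d\in L$. Write $F=1-\bar F$. By Lemma 1, the probability that a given student prefers $c$ to all of $L$ is
$$\int f(u-\theta_c)\prod_{e\in L}F(u-\theta_e)\,du\le e^\lambda\int f(u-\theta_d)\prod_{e\in L\setminus\{d\}}F(u-\theta_e)\,du .$$
The last integral is the probability that $d$ is her favorite in $L$. Averaging over $d$ bounds the left side by $e^\lambda/|L|$. Applying this bound to $L\setminus\{d\}$ and a college of quality one shows that $d$ is her favorite in $L$ with probability at most $e^\lambda/(|L|-1)$. For large $n$, both bounds are at most $5e^\lambda/n$.

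Let $Y$ be the number of colleges in $H$ that no student prefers to all of $L$. Let $N_d$ be the number of students whose favorite in $L$ is $d$. Students are independent, so there are constants $c_1,c_2>0$ with
$$EY\ge\frac n4\Big(1-\frac{5e^\lambda}n\Big)^{m}\ge c_1n,\qquad E\sum_{d\in L}N_d^2\le m+\frac{5e^\lambda m^2}{n}\le c_2n .$$

Take any shadow matching and any ranking satisfying (D1). Put $D=\sum_c(\rho(c)-\theta_c)^2$. At most $36D$ colleges in $H$ have $\rho\le1/2$, and at most $36D$ colleges in $L$ have $\rho>1/2$.

Lists are complete and there are at most $m$ seats, so Pareto efficiency leaves no college empty. Let $c$ be counted in $Y$, with $\rho(c)>1/2$. A student matched to $c$ under $\mu^*$ desires her favorite college in $L$. By (D1), that college has percentile above $1/2$. Different colleges $c$ give different students, so
$$Y\le36D+\sum_{d\in L:\ \rho(d)>1/2}N_d\le36D+\Big(36D\sum_{d\in L}N_d^2\Big)^{1/2}.$$
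Take expectations and apply the Cauchy–Schwarz inequality:
$$c_1n\le36\,ED+(36c_2n\,ED)^{1/2}.$$
Hence $ED/n$ is bounded away from zero. ∎

**Proof of Theorem 4.** Equilibria exist, so (c) implies (b).

To see that (b) implies (a), suppose that $\lambda<\infty$. The monotonicity of $V_c$ does not depend on how the other colleges behave. So Lemma 2 applies conditionally on $c$ being strategic, and
$$\mathrm{MSE}\ge(1-\pi)\,E\operatorname{Var}(\theta\mid z).$$
The right side is a positive constant, because $(\theta,z)$ has a joint density.

To see that (a) implies (c), fix $\epsilon>0$ and a sequence of equilibria. Students list every college that invites them, so (∗) holds with no exceptions. Proposition 2 gives
$$\frac1n\sum_cE\big[\mathbf 1\{c\text{ sincere}\}\,\theta_c\,\rho(c)\big]\ge\frac\pi3-2\epsilon-o(1).$$

A strategic college can copy the behavior of a sincere one. Hence $E[\rho(c)\mid t_c]\ge E[\rho(c)\mid t_c,\ c\text{ sincere}]$ almost surely. Sincerity is independent of type, so
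$$\frac1n\sum_cE[\theta_c\,\rho(c)]\ge\frac13-\frac{2\epsilon}\pi-o(1).$$

The $j$-th smallest percentile is at most $(j-1)/n$, so $\frac1n\sum_c\rho(c)^2\le\frac13$. Also $E\theta_c^2=\frac13$. Expanding the square gives $\mathrm{MSE}\le4\epsilon/\pi+o(1)$. Since $\epsilon$ was arbitrary, $\mathrm{MSE}\to0$. ∎
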